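# On discrete Zariski-dense subgroups in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a linear algebraic group over a local field $k$. We ask when $G(k)$ has a discrete subgroup which is Zariski-dense in $G$, and how many generators such a subgroup needs.

Winkelmann [16, Th. 1] answered the first question for Zariski-connected non-solvable groups in characteristic zero: such a subgroup exists exactly when $G(k)$ is not amenable. His construction produces free groups of infinite rank. It requires the radical to be defined over $k$, and surjective homomorphisms to be surjective on rational points up to finite index. Both properties fail in positive characteristic, where he obtained existence for semidirect products with an isotropic simple quotient [16, Prop. 1].

We remove the hypotheses on the characteristic and on connectedness, and we obtain the smallest possible number of generators. Let $d(G)\le\infty$ be the least number of elements generating a Zariski-dense subgroup of $G$. In this definition the elements may lie over any extension field of $k$, and discreteness is not required. Our main result is the following.

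**Theorem 1.** *Let $k$ be any local field and $G$ a $k$-group such that $G(k)$ is Zariski-dense and $G^0$ is not solvable. Let $R$ be the largest Zariski-connected solvable normal $k$-subgroup of $G^0$. Then these conditions are equivalent:*

- *(i) $(G/R)(k)$ is not compact.*
- *(ii) $G(k)/R(k)$ is not compact.*
- *(iii) $G/R$ contains a non-trivial $k$-split torus.*
- *(iv) $G(k)$ is non-amenable.*
- *(v) $G(k)$ has a discrete Zariski-dense subgroup.*
- *(vi) For every $r$ with $d(G)\le r\le\infty$, the group $G(k)$ has a discrete Zariski-dense subgroup which is free of rank $r$.*

The density of $G(k)$ is necessary for (v), and it is automatic for Zariski-connected $G$. The range in (vi) cannot be enlarged. Its lower end is computed as follows, where $Z^1(G,M)$ denotes the space of algebraic $1$-cocycles over $\bar k$.

**Theorem 2.** *Let $G$ be Zariski-connected and non-solvable, and let $U$ be its unipotent radical over $\bar k$. Then*
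$$d(G)=\max\Big\{2,\ \sup_M\Big\lceil\frac{\dim Z^1(G,M)}{\dim M}\Big\rceil\Big\},$$
*where $M$ runs through the simple $G$-modules over $\bar k$.*

*In characteristic zero, let $m_M$ be the multiplicity of $M$ in $U/[U,U]$. The fraction equals $m_M$ for trivial $M$, and $1+m_M/\dim M$ otherwise.*

*In positive characteristic, $d(G)=\infty$ if $G$ has a quotient $G_a$ over $\bar k$. Otherwise $d(G)\le 2+\dim U$.*

For solvable groups over $\mathbb R$ and $\mathbb C$, [16] contains necessary conditions and several classes of examples. We give an exact criterion.

**Theorem 3.** *Let $k=\mathbb R$ or $\mathbb C$, and let $G=T\ltimes U$ be a non-trivial Zariski-connected solvable $k$-group, with $T$ a torus and $U$ unipotent. Then $G(k)$ has a discrete Zariski-dense subgroup if and only if*

- *(i) $G(k)$ is not compact, and*
- *(ii) the Lie algebra $\mathfrak u$ of $U(k)$ is spanned over $k$ by a discrete Lie subring whose stabilizer in $T(k)$ is Zariski-dense in $T$.*

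The solvable $p$-adic case is settled in [16, Th. 4]. Thus there is now a criterion for every Zariski-connected group in characteristic zero.

In positive characteristic we settle the nilpotent case, where no analogue of Malcev's rationality condition appears. For a Zariski-connected unipotent $k$-group $U$, let $U_d$ be its largest $k$-split subgroup. Consider the following condition.

**(W)** If a group word $w(x,y_1,\dots,y_n)$ satisfies $w(xu,y)=w(x,y)$ for all $x\in U$, $y\in U^n$ and $u\in U_d$, then its values on $U$ do not depend on $x$.

Only finitely many words have to be tested (see Section 7).

**Theorem 4.** *Let $\operatorname{char}k>0$ and let $G$ be a Zariski-connected nilpotent $k$-group. Then $G(k)$ has a discrete Zariski-dense subgroup if and only if $G\simeq T\times U$ over $k$, where $T$ is a trivial or $k$-isotropic torus and $U$ is a unipotent group satisfying (W).*

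*In particular, every $k$-split unipotent group has such a subgroup. A commutative unipotent group $U$ has one if and only if $U$ and $U_d$ have the same exponent.*

Section 8 gives explicit answers for two classes of metabelian groups. We do not obtain a criterion for general solvable non-nilpotent groups in positive characteristic.

The proof of Theorem 1 combines generic points with the ping-pong method of Tits [15]. That method was extended to disconnected groups by Margulis and Soifer [10] and by Breuillard and Gelander [6], who construct dense rather than discrete free subgroups. We borrow the use of limit operators of minimal rank (cf. [1]) and of conjugates $ghg^{-1}$ to obtain contraction in both directions (cf. [6]).

Theorem 2 serves to make (vi) explicit. It follows the pattern of Gaschütz [9], and we claim no novelty for it in characteristic zero; compare [2] and [4]. Theorem 3 uses the semisimple splitting familiar from the theory of solvmanifolds [3].

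A $k$-group is a smooth affine algebraic group over $k$, and $k$-subgroups are smooth as well. We use standard facts from [5] freely. Topological terms without the prefix "Zariski-" refer to the locally compact topology, and rank $\infty$ means countably infinite rank.

## 2. Preparations

We quote two results.

**Theorem A** (Tits [15, Th. 1 and 2]). *A linear group without non-commutative free subgroups has a solvable normal subgroup with locally finite quotient. In characteristic zero the quotient may be taken finite.*

**Theorem B.** *If $f:G\to H$ is a homomorphism of $k$-groups over a local field, then $f(G(k))$ is closed in $H(k)$.*

In characteristic zero this follows from the implicit function theorem. In positive characteristic the image is locally closed by [8, Th. 1.2], and a locally closed subgroup is closed.

**Definition.** Let $X$ be a smooth, geometrically irreducible affine variety over a countable field $k_0\subset\bar k$. A point of $X(\bar k)$ is *generic* over $k_0$ if no non-zero element of $k_0[X]$ vanishes at it.

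Generic points exist because $\bar k$ is uncountable, and dominant $k_0$-morphisms preserve genericity. If $x$ is generic over $k_0$ and $y$ is generic over $k_0(x)$, then $(x,y)$ is generic in the product. We always take $k_0$ large enough to define the groups and varieties under consideration.

**Lemma 1.**

*(a) If $k_0\subset k$, the generic points in $X(k)$ are dense in $X(k)$.*

*(b) Let $X\subset G^r$. If some tuple in $X$, over some extension field, generates a Zariski-dense subgroup of $G$, then every generic tuple in $X$ does so.*

*(c) If $(x_1,\dots,x_n)$ is generic in $(G^0)^n$ for every $n$, then $\{x_1,x_2,\dots\}$ is Zariski-dense in $G^0$.*

*Proof.* A non-zero regular function has a non-zero Taylor series at every point of the analytic manifold $X(k)$. Its zero set is therefore nowhere dense, and Baire's theorem gives (a).

For (b), let $y$ be the given tuple and let $f_1,\dots,f_m\in k_0[G]$ be linearly independent. By density there are words $w_j$ with $\det(f_i(w_j(y)))\ne0$. Thus $\det(f_i\circ w_j)$ is a non-zero element of $k_0[X]$, and it does not vanish at a generic tuple $x$. Hence no non-trivial $\bar k$-linear combination of the $f_i$ vanishes on the group generated by $x$. Every non-zero regular function on $G$ is such a combination, so (b) follows.

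For (c), apply the same argument to $\det(f_i(x_j))$. ∎

From here to the end of Section 4, $G$ and $R$ are as in Theorem 1. The group $R$ is normalized by $G(k)$, hence normal in $G$. Each component of $G$ has a rational point and is therefore geometrically irreducible.

Choose a finite extension $K/k$ over which the maximal adjoint semisimple quotient $S$ of $G^0_{\bar k}$ is defined and split. Let $V$ be the absolutely simple $S$-module over $K$ whose highest weight is the sum of the positive roots.

We have $\operatorname{Aut}_K(S)=S(K)\rtimes D$, where $D$ is the group of pinned automorphisms. Since $D$ fixes the highest weight, each element of $D$ has a unique intertwining operator on $V$ fixing a chosen highest weight vector. This extends the representation to $\operatorname{Aut}_K(S)$. The conjugation action of $G(k)$ on $S$ now gives a continuous homomorphism
$$\rho:G(k)\to GL(V).$$
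On $G^0(k)$ it is induced by a $K$-homomorphism $G^0_K\to SL(V)$. By Burnside's theorem, $\rho(G^0(k))$ spans $\operatorname{End}V$. The group $S(\bar k)$ acts faithfully, so $P=G^0(k)\cap\ker\rho$ is solvable.

**Lemma 2.** *$R$ is the identity component of the Zariski-closure $\bar P$ of $P$. In particular, $R(k)$ has finite index in $P$.*

*Proof.* The group $R_K$ maps trivially to $S$, so $R(k)\subset P$ and $R\subset\bar P^0$. As the closure of a group of rational points, $\bar P$ is a smooth $k$-group. It is solvable and normalized by the Zariski-dense subgroup $G^0(k)$ of $G^0$. Hence $\bar P^0\subset R$. ∎

**Lemma 3.** *Each of (i), (ii), (iii) in Theorem 1 is equivalent to the unboundedness of $\rho(G^0(k))$.*

*Proof.* Apply Theorem B to the homomorphism from $G^0$ to the Weil restriction $R_{K/k}SL(V)$. It shows that $\rho(G^0(k))$ is closed. By the open mapping theorem this group is homeomorphic to $G^0(k)/P$. Lemma 2 now gives the assertion for (ii).

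Suppose that $\rho(G^0(k))$ is unbounded. It spans $\operatorname{End}V$ and the trace form is non-degenerate, so its traces are unbounded. Thus some $\rho(g)$ with $g\in G^0(k)$ has an eigenvalue of absolute value greater than $1$. We may assume that $g$ is semisimple: take its semisimple part in characteristic zero, and a suitable power $g^{p^n}$ in characteristic $p$.

A further power of $g$ lies in a $k$-torus $T$. Another power lies in $T_d(k)T_a(k)$, where $T_d$ and $T_a$ are the split and anisotropic parts of $T$. Since $T_a(k)$ is compact, $\rho$ is non-trivial on $T_d(k)$. Hence $T_d\not\subset R$, which gives (iii).

Conversely, take a non-trivial split torus in $G/R$. Its preimage has a maximal torus defined over $k$, and the split part of that torus maps onto the given one [5, 8.15, 11.14, 18.2]. So there is a $k$-cocharacter $\lambda$ of $G^0$ whose image is not in $R$. By Lemma 2, $\rho\circ\lambda$ is non-trivial. It is therefore unbounded on $k^*$.

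Finally, apply the equivalence of (ii) and (iii) to $G/R$, for which the analogue of $R$ is trivial. This gives the equivalence of (i) and (iii). ∎

## 3. Non-amenable groups

Throughout this section $\rho(G^0(k))$ is assumed unbounded. We first construct open sets of free generators in prescribed components.

**Proposition 1.** *Let $C_1,\dots,C_r$ be components of $G$, with repetitions allowed. There are non-empty open sets $O_i\subset C_i(k)$ and a neighbourhood $E$ of $e$ such that*
$$g_1^{\epsilon_1}\cdots g_l^{\epsilon_l}\notin E$$
*whenever $l\ge1$, $g_j\in O_{i_j}$, $\epsilon_j=\pm1$, and $(i_{j+1},\epsilon_{j+1})\neq(i_j,-\epsilon_j)$ for all $j<l$.*

*Proof.* We use the following consequence of the fact that $\rho(G^0(k))$ spans $\operatorname{End}V$.

$(*)$ For non-zero $\alpha,\beta\in\operatorname{End}V$, the condition $\alpha\rho(h)\beta\ne0$ defines a non-empty Zariski-open subset of $G^0_K$.

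Let $\Sigma$ be the closure of $K\rho(G(k))$ in $\operatorname{End}V$. It is a semigroup. Let $m$ be the least rank of a non-zero element of $\Sigma$. An unbounded sequence in $SL(V)$ has a singular projective limit point, so $m<\dim V$.

Choose $g_n\in G(k)$ such that $\rho(g_n)$ converges projectively to an operator $\alpha$ of rank $m$. After passing to a subsequence, $\rho(g_n^{-1})$ converges projectively to some $\alpha'\neq0$. By $(*)$ there is an $h\in G^0(k)$ for which both operators $\beta_\pm=\alpha\rho(h^{\pm1})\alpha'$ are non-zero. They have rank $m$. They are the projective limits of $\rho(b_n^{\pm1})$, where $b_n=g_nhg_n^{-1}\in G^0(k)$.

Fix $c_i\in C_i(k)$. For $u_i,v_i\in G^0(k)$, put $x_{i,n}=c_iu_ib_nv_i$. Then $\rho(x_{i,n}^{\pm1})$ converges projectively to
$$\pi_{(i,+)}=\rho(c_iu_i)\beta_+\rho(v_i),\qquad \pi_{(i,-)}=\rho(v_i^{-1})\beta_-\rho(u_i^{-1}c_i^{-1}).$$

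For an index $a=(i,\epsilon)$ write $\bar a=(i,-\epsilon)$. Let $b\ne\bar a$. Up to invertible outer factors, $\pi_a\pi_b$ has the form $\beta_\epsilon\rho(\mu)\beta_{\epsilon'}$, where $\mu$ is one of
$$v_ic_ju_j,\qquad u_i^{-1}c_i^{-1}v_j^{-1},\qquad v_iv_j^{-1}\ \ (i\ne j),\qquad u_i^{-1}c_i^{-1}c_ju_j\ \ (i\ne j).$$
In each expression some variable occurs exactly once. By $(*)$, the condition $\pi_a\pi_b\ne0$ is therefore non-empty and Zariski-open on $(G^0_K)^{2r}$. Choose $u_i,v_i\in G^0(k)$ satisfying all these conditions. By minimality each such product has rank $m$, so
$$\ker\pi_a\cap\operatorname{im}\pi_b=0\qquad(b\ne\bar a).$$

Choose $z\in\mathbb P(V)$ outside all the kernels and images of the $\pi_a$. For each $b$ choose a compact neighbourhood $X_b$ of $\mathbb P(\operatorname{im}\pi_b)$ which avoids $z$ and all $\mathbb P(\ker\pi_a)$ with $b\neq\bar a$. Let $Q_a$ be the open set of $g\in G(k)$ such that $\rho(g)$ maps the compact set $\{z\}\cup\bigcup_{b\ne\bar a}X_b$ into the interior of $X_a$.

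Projective convergence is uniform on compact sets disjoint from the kernel of the limit. Hence
$$O_i=C_i(k)\cap Q_{(i,+)}\cap Q_{(i,-)}^{-1}$$
contains $x_{i,n}$ for large $n$. Every product as in the statement sends $z$ into $X_{(i_1,\epsilon_1)}$. We may therefore take $E=\{g:\rho(g)z\notin\bigcup_aX_a\}$. ∎

**Proposition 2.** *Condition (vi) of Theorem 1 holds.*

*Proof.* Let $d(G)\le r<\infty$. Over some extension field there is an $r$-tuple generating a Zariski-dense subgroup. Apply Proposition 1 to the components $C_1,\dots,C_r$ containing its entries. Every tuple in $\prod O_i$ freely generates a discrete group. By Lemma 1(a), one of these tuples is generic in $\prod C_i$. By Lemma 1(b), the group it generates is Zariski-dense.

For $r=\infty$, list all components as $C_1,\dots,C_s$, and put $C_{s+1}=C_{s+2}=G^0$. Choose $x_i\in O_i$ for $i\le s$, and $a\in O_{s+1}$. Inductively choose $y_n\in a^nO_{s+2}a^{-n}$ for $n\ge1$, so that $(y_1,\dots,y_n)$ is generic in $(G^0)^n$.

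Take a non-empty reduced word in the $x_i$ and $y_n$, and combine adjacent powers of $a$. The result is a product as in Proposition 1. So these elements freely generate a discrete group. It meets every component of $G$, and its Zariski-closure contains $G^0$ by Lemma 1(c). ∎

## 4. Amenable groups

The next statement is essentially [16, Prop. 2]. We include the short argument.

**Proposition 3.** *If $G(k)$ is amenable, it has no discrete Zariski-dense subgroup.*

*Proof.* Let $\Gamma$ be such a subgroup. It is amenable, so $\Lambda=\rho(\Gamma\cap G^0(k))$ has no non-commutative free subgroup. We may regard $\Lambda$ as a Zariski-dense subgroup of $S$, so it has no non-trivial solvable normal subgroup.

By Theorem A, $\Lambda$ is finite in characteristic zero and locally finite otherwise. In the second case its eigenvalues are roots of unity of bounded degree over $K\simeq\mathbb F_q((t))$, and these lie in a fixed finite field. In both cases $\Lambda$ has finite exponent. Then $S$ has finite exponent, which is impossible. ∎

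*Proof of Theorem 1.* Conditions (i), (ii), (iii) are equivalent by Lemma 3, and they imply (vi) by Proposition 2. Clearly (vi) implies (v), and (v) implies (iv) by Proposition 3. If (ii) fails, then $G(k)$ is solvable-by-compact and hence amenable. Thus (iv) implies (ii). ∎

## 5. The number of generators

In this section we work over $\bar k$, with $G$ and $U$ as in Theorem 2. Put $\bar G=G/U$. The simple $G$-modules are those of $\bar G$, and there are countably many of them. A cocycle is a morphism $c:G\to M$ with $c(gh)=c(g)+gc(h)$. Its zero set is a Zariski-closed subgroup.

**Lemma 4.** *$d(\bar G)\le2$.*

*Proof.* A generic element of a maximal torus $T$ generates a Zariski-dense subgroup of $T$. Let $H\supset T$ be a Zariski-closed subgroup. Then $H^0$ is generated by $T$ and root groups, and $H=H^0N_H(T)$. So there are only finitely many such $H$. Choose the second generator outside all the proper ones. ∎

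**Lemma 5.** *Let $M$ be a simple module, assumed non-trivial if $\operatorname{char}k>0$. If $c_1,\dots,c_s\in Z^1(G,M)$ have linearly independent restrictions to $U$, then $c=(c_1,\dots,c_s)$ maps $U$ onto $M^s$.*

*Proof.* Since $U$ acts trivially on $M$, the map $c|_U$ is a $G$-equivariant homomorphism. Its image $I$ is a $G$-stable Zariski-closed subgroup. It spans $M^s$, since otherwise Schur's lemma would give a linear relation between the $c_i|_U$. In characteristic zero $I$ is a vector subspace, and we are done.

In characteristic $p$, suppose that $I\ne M^s$. Then some non-zero additive polynomial vanishes on $I$. The space of additive polynomials is $\bigoplus_{i\ge0}A_i$, where $A_i$ consists of the $p^i$-th powers of linear forms.

Let $\mu\ne0$ be the highest weight of $M^*$. Then $A_i$ is a sum of simple modules of highest weight $p^i\mu$. Thus the $A_i$ are distinct isotypic components, and the submodule vanishing on $I$ meets one of them non-trivially. It follows that a non-zero linear form vanishes on $I$, a contradiction. ∎

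*Proof of Theorem 2.* A cocycle is determined by its values on generators of a Zariski-dense subgroup. Hence $\dim Z^1(G,M)\le d(G)\dim M$. Also $d(G)\ge2$, since $G$ is not commutative.

Conversely, let $2\le r<\infty$ and assume $\dim Z^1(G,M)\le r\dim M$ for every simple $M$. We claim that evaluation $Z^1(G,M)\to M^r$ at a generic tuple $x\in G^r$ is injective for every simple $M$. For each $M$ this is a Zariski-open condition, so it suffices to find one tuple satisfying it.

In characteristic $p$, the space $Z^1(G,\bar k)=\operatorname{Hom}(G,G_a)$ is stable under $p$-th powers. It is therefore zero or infinite-dimensional, and under our assumption it is zero. So we may assume that Lemma 5 applies to $M$.

By Lemma 4, choose $y\in G^r$ generating a Zariski-dense subgroup modulo $U$. Evaluation at $y$ is injective on $Z^1(\bar G,M)$, which is the space of cocycles vanishing on $U$. Let $c_1,\dots,c_s$ be a basis of a complement. Replacing $y_j$ by $u_jy_j$ with $u_j\in U$ does not affect evaluation on $Z^1(\bar G,M)$. By Lemma 5, it allows us to prescribe all the values $c_i(u_jy_j)=c_i(u_j)+c_i(y_j)$ arbitrarily. The assumed inequality now gives the claim.

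Let $H$ be the Zariski-closure of the group generated by $x$. Lemmas 1 and 4 give $HU=G$. Thus $G/H$ is a homogeneous space of the unipotent group $U$, and so is affine [14].

Suppose that $H\ne G$. Choose a submodule $F$ with $\bar k\subset F\subset\bar k[G/H]$ and $F/\bar k$ simple. Let $\varepsilon\in F^*$ be evaluation at the base point. Then $g\mapsto g\varepsilon-\varepsilon$ is a cocycle with values in $(F/\bar k)^*$ which vanishes on $H$. By the claim it is zero. This means that all functions in $F$ are constant, a contradiction. Hence $d(G)\le r$, and the formula follows.

In characteristic zero, a Levi decomposition gives an exact sequence
$$0\to Z^1(\bar G,M)\to Z^1(G,M)\to\operatorname{Hom}_G(U/[U,U],M)\to0.$$
Complete reducibility gives $Z^1(\bar G,M)\simeq M/M^G$. This yields the stated values.

In characteristic $p$, the trivial module has been treated above. For the other modules, Lemmas 4 and 5 give $\dim Z^1(G,M)\le2\dim M+\dim U$. ∎

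**Example 1.** Let $k=\mathbb F_p((t))$, $k'=k^{1/p}$ and $G=R_{k'/k}PGL_p$. Here $R$ is trivial, and the radical of $G_{\bar k}$ is not defined over $k$. Since $G(k)=PGL_p(k')$ is not compact, it has discrete Zariski-dense subgroups. None of them is finitely generated, because the determinant maps $G$ onto the non-trivial unipotent group $(R_{k'/k}G_m)/G_m$.

## 6. Real and complex solvable groups

We need Malcev's theorem in the following form.

**Theorem C** (Malcev, see [13, Ch. II]). *Let $\Delta$ be a discrete subgroup of a simply connected nilpotent real Lie group. Then $\Delta$ is finitely generated. The additive group generated by $\log\Delta$ is discrete, and its $\mathbb Q$-span is a Lie algebra over $\mathbb Q$.*

**Proposition 4.** *The conditions of Theorem 3 are sufficient.*

*Proof.* Let $L$ be the Lie subring, and let $B\subset T(k)$ be its stabilizer, which is closed. Let $m$ be a common denominator of the relevant coefficients of the Campbell–Hausdorff formula. Then $\Delta=\exp(mL)$ is a discrete Zariski-dense subgroup of $U(k)$, normalized by $B$.

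Suppose first that $B$ is not compact. It is the product of a compact Lie group and $\mathbb R^b\times\mathbb Z^c$, with $b+c\ge1$. Let $e_1,\dots,e_{b+c}$ be the standard basis, and let $B^\circ$ be the identity component of the Lie group $B$. For $h\in B^\circ$ near $e$, the elements $he_1,e_2,\dots,e_{b+c}$ generate a discrete group $A$, and $AB^\circ$ has finite index in $B$.

Let $\chi\ne1$ be a character of $T_{\mathbb C}$. If $\chi(B^\circ)=1$, then $\chi(A)\ne1$, because $B$ is Zariski-dense. Otherwise $\chi(he_1)=1$ holds only for a nowhere dense set of $h$. By Baire's theorem we can choose $h$ so that $A$ is Zariski-dense in $T$. Then $A\Delta$ is the required subgroup.

Now suppose that $B$ is compact. Its image in $GL(\mathfrak u)$ is compact and discrete, hence finite. By density $T$ acts trivially. So $G=T\times U$ and $B=T(k)$, and condition (i) gives $U\ne\{e\}$. Choose a surjective homomorphism $f:\Delta\to\mathbb Z$ and a generic $t\in T(k)$. The group $\{(t^{f(\delta)},\delta):\delta\in\Delta\}$ is discrete. Its Zariski-closure contains the semisimple and unipotent parts of its elements, so it equals $G$. ∎

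**Proposition 5.** *The conditions of Theorem 3 are necessary.*

*Proof.* Condition (i) is clear. Let $\Gamma$ be discrete and Zariski-dense. Put $N=[G,G]$, with Lie algebra $\mathfrak n$. The group $\Gamma\cap N(k)$ is Zariski-dense in $N$. By Theorem C, the $\mathbb Q$-span $\mathfrak n_{\mathbb Q}$ of its logarithms is a rational Lie algebra spanning $\mathfrak n$ over $k$. Moreover, $\Gamma$ preserves a $\mathbb Z$-lattice in $\mathfrak n_{\mathbb Q}$, and every such lattice is discrete in $\mathfrak n$. Put $N_{\mathbb Q}=\exp\mathfrak n_{\mathbb Q}$ and $\tilde\Gamma=N_{\mathbb Q}\Gamma$. Then $[\tilde\Gamma,\tilde\Gamma]\subset N_{\mathbb Q}$.

Choose $\gamma_0\in\Gamma$ on whose image in $T$ no non-trivial weight of $\mathfrak u$ takes the value $1$. After conjugating $\Gamma$, we may assume that the semisimple part $s$ of $\gamma_0$ lies in $T(k)$. The centralizer of $s$ is $C=T\times U^T$.

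We claim that $\Theta=\tilde\Gamma\cap C$ has the same image in $G/N$ as $\Gamma$. Let $\alpha=\operatorname{Ad}\gamma_0$, and let $\mathfrak n_i$ be the lower central series of $\mathfrak n_{\mathbb Q}$. The Fitting decomposition of $1-\alpha$ gives
$$\mathfrak n_i=(\mathfrak n_i\cap\mathfrak u^T)+(1-\alpha)\mathfrak n_i.$$
Consider an element $c\exp(X)\gamma_0$ with $c\in N_{\mathbb Q}\cap C$ and $X\in\mathfrak n_i$. Write $X=X_0-(1-\alpha)Y$ according to this decomposition. Conjugation by $\exp Y$ turns the element into $c\exp(X_0)\exp(X')\gamma_0$ with $X'\in\mathfrak n_{i+1}$.

By induction, every element of $N_{\mathbb Q}\gamma_0$ is $N_{\mathbb Q}$-conjugate to an element of $(N_{\mathbb Q}\cap C)\gamma_0$, and the latter has semisimple part $s$. Apply this to $\gamma\gamma_0\gamma^{-1}$ for $\gamma\in\Gamma$. We obtain $n\in N_{\mathbb Q}$ such that $n\gamma$ centralizes $s$. This proves the claim.

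Write $\theta=\theta_s\theta_u$ for the Jordan decomposition of $\theta\in\Theta$. By the claim, the $\theta_s$ form a Zariski-dense subgroup $\Theta_s$ of $T$. Also by the claim, there are $\theta_1,\dots,\theta_l\in\Theta$ such that the elements $X_i=\log(\theta_i)_u\in\mathfrak u^T$ project to a $k$-basis of $\mathfrak u/\mathfrak n$.

The Jordan decomposition of $\operatorname{Ad}\theta$ on $\mathfrak n$ is induced by its Jordan decomposition on $\mathfrak n_{\mathbb Q}$. Hence $\Theta_s$ and the operators $\operatorname{ad}X_i$ preserve $\mathfrak n_{\mathbb Q}$.

For $a,b\in\mathbb Z$, the commutator of $\exp(aX_i)$ and $\exp(bX_j)$ equals $[\theta_i^a,\theta_j^b]\in N_{\mathbb Q}$. Its logarithm is a polynomial in $a,b$, and by interpolation its coefficients lie in $\mathfrak n_{\mathbb Q}$. The coefficient of $ab$ is $[X_i,X_j]$. Thus $[X_i,X_j]\in\mathfrak n_{\mathbb Q}$.

Each $\theta\in\Theta$ acts on the quotients $\mathfrak n_i/\mathfrak n_{i+1}$ as an element of $\Gamma$ does, so its eigenvalues are algebraic integers. The group $\Theta_s$ generates a commutative semisimple subalgebra of $\operatorname{End}(\mathfrak n_{\mathbb Q})$, that is, a product of number fields. Its image lies in the ring of integers of this algebra. Therefore $\Theta_s$ preserves a $\mathbb Z$-lattice $L'$ in $\mathfrak n_{\mathbb Q}$.

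The group $L'\oplus\bigoplus_i\mathbb ZX_i$ is discrete, spans $\mathfrak u$, and is stable under $\Theta_s$. Its brackets lie in $\mathbb QL'$. A suitable positive integer multiple of it is thus a Lie subring as required in (ii). ∎

This proves Theorem 3. Over $\mathbb R$ the criterion can be put in arithmetic terms.

**Corollary.** *For $k=\mathbb R$, condition (ii) of Theorem 3 is equivalent to the following. The Lie algebra $\mathfrak u$ has a $\mathbb Q$-form for which the image $\bar T$ of $T$ in $GL(\mathfrak u)$ is defined over $\mathbb Q$, and every $\mathbb Q$-simple factor of $\bar T$ is anisotropic over $\mathbb Q$ and isotropic over $\mathbb R$.*

*Proof.* The image of $T(\mathbb R)$ has finite index in $\bar T(\mathbb R)$. So (ii) means that, for some $\mathbb Q$-form, $\bar T$ is defined over $\mathbb Q$ and $\bar T(\mathbb Z)$ is Zariski-dense. This density holds exactly when every $\mathbb Q$-simple factor has infinitely many integral points. By the unit theorem [12, §4.5], the integral points of a $\mathbb Q$-torus have rank $\operatorname{rank}_{\mathbb R}-\operatorname{rank}_{\mathbb Q}$. ∎

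## 7. Nilpotent groups in positive characteristic

Let $\operatorname{char}k=p>0$.

**Theorem D** (Tits, Oesterlé; [7, Th. B.3.4], [11, VI.1]). *A Zariski-connected unipotent $k$-group $U$ has a largest $k$-split subgroup $U_d$. It is normal and is isomorphic to an affine space as a $k$-variety. The quotient $U(k)/U_d(k)$ is compact.*

**Proposition 6.** *$U(k)$ has a discrete Zariski-dense subgroup if and only if $U$ satisfies (W).*

*Proof.* Let $\Gamma$ be such a subgroup, and let $w$ satisfy the hypothesis of (W). Fix $y\in\Gamma^n$. By Theorem D, the map $x\mapsto w(x,y)$ has compact image on $U(k)$. It maps $\Gamma$ into $\Gamma$, so it takes finitely many values on $\Gamma$. By density and irreducibility it is constant on $U$. Since $\Gamma^n$ is Zariski-dense in $U^n$, condition (W) follows.

Conversely, assume (W). Fix a compact neighbourhood $E$ of $e$ and an isomorphism of varieties $\varphi:\mathbb A^m\to U_d$ with $\varphi(0)=e$. Let $k_0\subset k$ be a countable field of definition for $U$ and $\varphi$ containing an element of absolute value greater than $1$.

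We construct $g_1,g_2,\dots\in U(k)$ such that each tuple $g=(g_1,\dots,g_n)$ is generic and generates a group $\Gamma_n$ with $\Gamma_n\cap E=\{e\}$. Start with $\Gamma_0=\{e\}$. Given $g$, choose a point $(x,v)\in U(k)\times k^m$ which is generic over $k_0(g)$.

The word maps $U^{n+1}\to U$ form a finitely generated nilpotent group of finite exponent. Hence there are only finitely many of them. Let $w$ be one which depends on its first variable. By (W) and genericity, $w(x\varphi(v),g)\ne w(x,g)$. So
$$s\mapsto w(x\varphi(sv),g)$$
is a non-constant polynomial map. Its values lie outside $E$ when $|s|$ is large.

Choose $s\in k_0$ large enough for all these $w$, and put $g_{n+1}=x\varphi(sv)$. This point is generic over $k_0(g)$, because it is the image of $(x,v)$ under a surjective $k_0$-morphism. An element $w(g_{n+1},g)$ of $\Gamma_{n+1}$ lies in $\Gamma_n$ if $w$ is independent of its first variable, and outside $E$ otherwise. This completes the induction.

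The union of the $\Gamma_n$ is discrete, and it is Zariski-dense by Lemma 1(c). ∎

**Remark.** If $U$ has nilpotency class $c$, it suffices to test (W) on the finitely many word maps in at most $c$ variables.

To see this, take a counterexample with $n$ minimal and replace it by $w(x,y)w(e,y)^{-1}$. Let $\delta_i$ set the $i$-th variable equal to $e$. By minimality every $\delta_iw$ is trivial on $U$. Replacing $w$ successively by $w(\delta_iw)^{-1}$ therefore does not change the word map. It produces an element of the free group killed by every $\delta_i$. By the Magnus expansion, this element lies in the $(n+1)$-st term of the lower central series. Hence $n+1\le c$.

*Proof of Theorem 4.* The maximal torus $T$ of $G$ is defined over $k$, and $G_{\bar k}=T_{\bar k}\times U'$ with $U'$ unipotent. Let $q$ be the exponent of $U'$. Then $x\mapsto x^q$ is a homomorphism of $G$ onto $T$, whose kernel on $\bar k$-points is $U'(\bar k)$.

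Let $\Gamma$ be discrete and Zariski-dense. Then $\Gamma^q\subset\Gamma\cap T(k)$ is discrete and Zariski-dense in $T$, so $T$ is trivial or isotropic. Since $T(k)$ has a compact subgroup with quotient $\mathbb Z^r$, the group $\Gamma^q$ is finitely generated.

Put $\Gamma_1=\Gamma\cap U'(\bar k)$. Its Zariski-closure $U$ is a normal $k$-subgroup of $G$. The image of $\Gamma$ in $U'/U_{\bar k}$ is a quotient of $\Gamma/\Gamma_1\simeq\Gamma^q$ and has finite exponent. It is thus finite, and it is also Zariski-dense. Hence $U_{\bar k}=U'$ and $G=T\times U$. Proposition 6, applied to $\Gamma_1$, gives (W).

Conversely, if $T$ is isotropic, choose a generic $t\in T(k)$ with $|\chi(t)|\ne1$ for some $k$-character $\chi$. It generates a discrete Zariski-dense subgroup of $T(k)$. Take its product with the subgroup given by Proposition 6.

Finally, (W) is immediate if $U=U_d$. For commutative $U$ it says that every integer which kills $U_d$ also kills $U$. ∎

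The exponent condition accounts for Examples 3 and 4 of [16]. Our proof that (W) is necessary extends the argument given there for the word $x^p$.

## 8. Metabelian groups

For a one-dimensional torus acting on a complex vector space, Theorem 3 becomes a numerical condition.

**Proposition 7.** *Let $\mathbb C^*$ act linearly on $V$, with weight spaces $V_n$ of dimension $m_n$. Then $\mathbb C^*\ltimes V$ has a discrete Zariski-dense subgroup if and only if $m_n\le2m_{-n}$ for all $n\in\mathbb Z$.*

*Proof.* We may assume that the action is non-trivial. Let $L$ be a discrete subgroup of $V$ as in Theorem 3. By the proof of Proposition 4, its stabilizer is not compact, so it contains some $\lambda$ with $|\lambda|>1$.

The real span of $L$ is the direct sum of its intersections with the $V_n$. The real dimension $w_n$ of the $n$-th intersection satisfies $m_n\le w_n\le2m_n$. On $L\otimes\mathbb C$, exactly $w_n$ eigenvalues of $\lambda$ have modulus $|\lambda|^n$, and each of them is $\lambda^n$ or $\bar\lambda^n$. In particular, $\lambda$ is algebraic, with Weil height $h(\lambda)>0$.

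Consider an irreducible factor over $\mathbb Q$ of the characteristic polynomial, having a root $\lambda^n$ with $n\ne0$. All its roots have height $|n|h(\lambda)$, hence modulus $|\lambda|^{\pm n}$. Their product is $\pm1$, so the two moduli occur equally often. Therefore $w_n=w_{-n}$, and $m_n\le2m_{-n}$.

Conversely, let $n>0$ and $\mu=\max(m_n,m_{-n})$. The inequalities allow us to choose real-linear injections $\iota_\pm:\mathbb R^\mu\to V_{\pm n}$ whose images span over $\mathbb C$. Writing $a'$ for the Galois conjugate of $a$, put
$$L_n=\{\iota_+(a)+\iota_-(a'):a\in\mathbb Z[\sqrt2]^\mu\}.$$
This group is discrete, spans $V_n\oplus V_{-n}$, and is stabilized by $3+2\sqrt2\in\mathbb C^*$. Apply Theorem 3 to the sum of the $L_n$ and a lattice in $V_0$. ∎

**Example 2.** The weights $(1,1,-1)$ satisfy the condition, although the group is not unimodular. So the unimodularity statement in [16, §11] needs its hypothesis of distinct weights, which is omitted in the summary [16, Th. 2].

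In positive characteristic only the signs of the weights matter.

**Proposition 8.** *Let $\operatorname{char}k=p>0$, and let a $k$-torus $T$ act linearly and non-trivially on a vector space $V$. Then $(T\ltimes V)(k)$ has a discrete Zariski-dense subgroup if and only if some $k$-cocharacter of $T$ has both a positive and a negative weight on $V$.*

*Proof.* Write $V=V^T\oplus V'$, where $V'$ is the commutator group of $T\ltimes V$.

Suppose that $\Gamma$ is discrete and Zariski-dense, but that there is no such cocharacter. For $t\in T(k)$, the Galois-invariant map $\chi\mapsto\log|\chi(t)|$ is a positive multiple of a $k$-cocharacter. Hence $t$ or $t^{-1}$ has bounded positive powers on $V$.

If $t$ comes from $\Gamma$, it preserves the discrete group $\Gamma\cap V'$, which spans $V'$. It therefore acts with finite order. A splitting field of $T$ contains only finitely many roots of unity, so $\Gamma$ has finite image in $GL(V)$. This contradicts density.

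Conversely, assume that the cocharacter exists. Theorem 4 deals with the direct factor $V^T$, so we may assume $V^T=0$. Choose a generic $t\in T(k)$ whose expanding and contracting subspaces $V_+,V_-$ are both non-zero. Put $n=\dim V$ and $\tau=t^n$.

The action of $t$ makes $V_-$ a locally compact vector space over $\mathbb F_p((t))$. Its dimension over $\mathbb F_p((\tau))$ is thus at least $n$. Likewise, $V_+$ has dimension at least $n$ over $\mathbb F_p((\tau^{-1}))$. Consider the tuples $(v_1,\dots,v_n)\in V^n$ whose components in $V_-$ and in $V_+$ are linearly independent over these respective fields. They form a non-empty open set. For each of them, $\tau,v_1,\dots,v_n$ generate a discrete group, because $\mathbb F_p[\tau,\tau^{-1}]$ is discrete in $\mathbb F_p((\tau))\times\mathbb F_p((\tau^{-1}))$.

By Lemma 1, applied to $\{\tau\}\times V^n$, it remains to find one tuple over $\bar k$ which generates a Zariski-dense subgroup together with $\tau$. The powers of $\tau$ are Zariski-dense in $T$. Every $T$-stable Zariski-closed subgroup $I\subset V$ is Zariski-connected, because the injective map $\tau-1$ sends $I$ into $I^0$ and $I^0$ onto itself.

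Now choose each vector outside the smallest such subgroup containing its predecessors. The dimension increases at every step, so at most $n$ vectors are needed. ∎

## References

1. Abels, H.; Margulis, G.A.; Soifer, G.A.: Semigroups containing proximal linear maps. *Israel J. Math.* **91**, 1–30 (1995)
2. Abels, H.; Noskov, G.A.: The Frattini subgroup of a Lie group and the topological rank of a Lie group. *J. Algebra* (2024)
3. Auslander, L.: An exposition of the structure of solvmanifolds I. *Bull. Amer. Math. Soc.* **79**, 227–261 (1973)
4. Bell, J.; Wibmer, M.: A Gaschütz Lemma for linear algebraic groups with applications to the Riemann–Hilbert correspondence. arXiv:2610.38919
5. Borel, A.: *Linear Algebraic Groups.* Second edition. Springer 1991
6. Breuillard, E.; Gelander, T.: A topological Tits alternative. *Ann. Math.* **166**, 427–474 (2007)
7. Conrad, B.; Gabber, O.; Prasad, G.: *Pseudo-reductive Groups.* Second edition. Cambridge University Press 2015
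8. Gabber, O.; Gille, P.; Moret-Bailly, L.: Fibrés principaux sur les corps valués henséliens. *Algebraic Geometry* **1**, 573–612 (2014)
9. Gaschütz, W.: Die Eulersche Funktion endlicher auflösbarer Gruppen. *Illinois J. Math.* **3**, 469–476 (1959)
10. Margulis, G.A.; Soifer, G.A.: Maximal subgroups of infinite index in finitely generated linear groups. *J. Algebra* **69**, 1–23 (1981)
11. Oesterlé, J.: Nombres de Tamagawa et groupes unipotents en caractéristique $p$. *Invent. Math.* **78**, 13–88 (1984)
12. Platonov, V.; Rapinchuk, A.: *Algebraic Groups and Number Theory.* Academic Press 1994
13. Raghunathan, M.S.: *Discrete Subgroups of Lie Groups.* Springer 1972
14. Rosenlicht, M.: On quotient varieties and the affine embedding of certain homogeneous spaces. *Trans. Amer. Math. Soc.* **101**, 211–223 (1961)
15. Tits, J.: Free subgroups in linear groups. *J. Algebra* **20**, 250–270 (1972)
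16. Winkelmann, J.: On discrete Zariski-dense subgroups of algebraic groups. arXiv:alg-geom/9311004 (1993)
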